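\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\thQ}{\theta_Q}
\newcommand{\thy}{\theta_y}
\newcommand{\Sun}[1]{I^{(#1)}_\circleddash}
\newcommand{\Tot}{\operatorname{Tot}}
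\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Or}{\mathrm{O}}

\title[Sunset integrals from a single series]{Equal-mass sunset integrals from
a single\\ local Gromov--Witten series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maennel and Vanhove expressed the three-loop equal-mass sunset integral through
the genus-zero one-point potential $\Fcal_{\gamma_3}$ of a local Calabi--Yau
fourfold. At four loops they needed two series, and asked whether
$\Fcal_{\gamma_4}$ alone is enough. We prove that it is, and we settle the same
question at every loop order $L\geq3$. The momentum and the holomorphic period
are always rational functions of finitely many logarithmic derivatives of
$\Fcal_{\gamma_L}$. This gives formulas for the four- and five-loop integrals,
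prefactor included, in $\Fcal_{\gamma_L}$ alone. For $L\geq6$ the integral cannot
be obtained from $\Fcal_{\gamma_L}$ by quadratures. It is obtained by quadratures
from the single descendant series $\Dcal_a$ if and only if $L\leq2a+5$. We also
show that a polynomial formula in $\Fcal_{\gamma_L}$ exists only for $L=3$.
Finally we determine the exact radius of convergence of the expansion in the
Novikov variable for every $L$, in terms of a Mahler measure at threshold.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In two dimensions, the $L$-loop sunset integral with $n=L+1$ unit masses is
\[
 \Sun L(s)=\int_{\mathbb R_+^{n}}e^{-\sum_ix_i+sW(x)}\,W(x)
 \prod_{i=1}^n\frac{dx_i}{x_i},\qquad
 W(x)=\Bigl(\sum_{i=1}^nx_i^{-1}\Bigr)^{-1},
\]
for $\operatorname{Re}s<n^2$. Its expansion at $s=-\infty$ is governed by
genus-zero Gromov--Witten invariants of $X_L=\Tot(K_{F_L})$, where
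$F_L\subset(\PP^1)^n$ is a smooth divisor in the class $H$ of multidegree
$(1,\ldots,1)$. This was proved for $L=2$ by Bloch, Kerr and
Vanhove~\cite{BKV}, and for $L\geq3$ by Maennel and Vanhove~\cite{MV1,MV2}.
Here we determine how much of the Gromov--Witten theory is needed to recover the
integral. We assume $L\geq3$ throughout.

\subsection*{From three loops to \texorpdfstring{$L\geq4$}{L>=4} loops}

We keep the notation of~\cite{MV1,MV2}. Thus $y=-1/s$, $\thy=y\,d/dy$, and
\[
 c_D=\sum_{d_1+\cdots+d_n=D}\binom{D}{d_1,\ldots,d_n}^{\!2},\qquad
 R=\log y+\sum_{D\geq1}\frac{(-1)^Dc_D}{D}y^D,\qquad A=\thy R .
\]
The Novikov variable is $Q=e^R$, so that $\thQ=Q\,d/dQ=A^{-1}\thy$. The diagonal
one-point series are
\[
 \Dcal_a(Q)=\sum_{\beta>0}Q^{H\cdot\beta}
 \int_{[\overline{\mathcal M}_{0,1}(X_L,\beta)]^{\rm vir}}
 \psi^a\operatorname{ev}^*\frac{H^{L-1-a}}{(L-1-a)!},\qquad 0\leq a\leq L-1 .
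\]
The first of them is the primary potential $\Fcal=\Fcal_{\gamma_L}=\Dcal_0$, with
insertion $\gamma_L=H^{L-1}/(L-1)!$.

The all-loop formula of~\cite{MV1} writes $\Sun L$ as the prefactor
$\Pi_L=(-1)^LyA$ times an expression in all $L$ series $\Dcal_a$.
In~\cite[Corollaries 2.3 and 2.4]{MV2}, topological recursion reduces this list
to $\Fcal$ at three loops, and to the pair $(\Fcal,\Dcal_1)$ at four loops. That
paper leaves open whether $\Fcal_{\gamma_4}$ alone determines $\Sun4$.

All these objects are specific series, so the question depends on which
operations are allowed. The three-loop formula for $\Sun3/\Pi_3$ uses sums,
products, $\thQ$ and $\thQ^{-1}$; we call such a formula \emph{polynomial}. A
formula \emph{by quadratures} may also use quotients, algebraic functions and
exponentials (Definition~\ref{def:quad}). We answer the question in both senses
for every $L$.

\subsection*{The Feynman integral in terms of one series}

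Put
\begin{equation}\label{eq:VDelta}
 V=1-\frac{\thQ^2\Fcal}{L(L+1)},\qquad
 \Delta(y)=\prod_{\substack{1\leq m\leq n\\ m\equiv n\ (\mathrm{mod}\ 2)}}(1+m^2y).
\end{equation}
Our first result is that $y$ and $A$ are rational functions, over $\Q$, of $V$
and its $\thQ$-derivatives (Theorem~\ref{thm:mirror}). The prefactor $\Pi_L$ is a
separate input in the formulas of~\cite{MV1,MV2}, even at three loops. It is
therefore also a function of $\Fcal$. At four loops we obtain
(Theorem~\ref{thm:four})
\begin{equation}\label{eq:four}
 \Sun4(s)=yA\Bigl[120\,\thQ^{-1}V\thQ^{-1}\frac{1}{\Delta A^5V^2}\,\thQ^{-1}(VR)
 -80\zeta(3)\,\thQ^{-1}V\Bigr],
\end{equation}
where each $\thQ^{-1}$ acts on everything to its right. Every ingredient is now
built from $\Fcal_{\gamma_4}$, which answers the question of~\cite{MV2}. There is
a similar formula at five loops, with one square root (Theorem~\ref{thm:five}).

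These results are sharp in two ways. No polynomial formula exists for any
$L\geq4$, so the quotients in~\eqref{eq:four} are necessary
(Proposition~\ref{prop:nopoly}). For $L\geq6$ there is no formula by quadratures
in $\Fcal$ either. One series is nevertheless enough at every loop order, if it
is chosen correctly: $\Dcal_a$ gives $\Sun L$ by quadratures exactly when
$L\leq2a+5$ (Theorem~\ref{thm:all}).

As an application we find the exact radius of convergence of the expansion in
$Q$ (Theorem~\ref{thm:radius}). Upper and lower bounds were given in~\cite{MV1}
and in~\cite[Corollary 8.2 and Theorem 9.1]{MV2}. The last of these confines the
four-loop radii to the interval from $1/20$ to $0.3366\ldots$ by a
computer-assisted argument. No machine computation is used in the present paper.

\medskip
The closest precedent for Theorem~\ref{thm:mirror} concerns the quintic
threefold. Using the nonlinear equations of Klemm, Lian, Roan and
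Yau~\cite{KLRY,LY}, Zudilin~\cite{Zudilin} showed that its mirror map is
algebraic over the differential field of the Yukawa coupling. He also computed
the transcendence degree of that field from the group $\Sp_4$. His proof of
algebraicity is an elimination specific to order four. Ours works in every order
and for each $\Dcal_a$, and for $\Fcal$ it gives rationality.

The factorization of a Calabi--Yau operator through its structure series is
known; see Bogner~\cite{Bogner}. P\"ogel, Wang and Weinzierl~\cite{PWW} used these
series, computed from the periods, to write sunset integrals as iterated
integrals. The shape of~\eqref{eq:four} comes from that factorization. The new
point is that its kernels are functions of $\Fcal_{\gamma_4}$.

\medskip
Section~\ref{sec:statements} contains the precise statements.
Section~\ref{sec:galois} lists the results that we import and computes the
differential Galois group. Section~\ref{sec:reconstruction} recovers the mirror
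map and proves the four- and five-loop identities.
Section~\ref{sec:obstructions} treats general $L$ and polynomial formulas.
Section~\ref{sec:radius} determines the radius.

\subsection*{The differential operators}

Let $\kappa=\lfloor L/2\rfloor+1$. The sunset operator of~\cite{Vanhove} is
\begin{equation}\label{eq:P}
\begin{gathered}
 P_L=\thy^L+\sum_{k=1}^{\kappa}y^kq_k(\thy),\\
 q_k(x)=\sum_{\alpha}(x+k)^{n-\alpha_1}
 \prod_{i=1}^k\alpha_i(n+1-\alpha_i)(x+k-i)^{\alpha_i-\alpha_{i+1}} .
\end{gathered}
\end{equation}
The sum is over integers $\alpha_1,\ldots,\alpha_k\in[1,n]$ with
$\alpha_{i+1}\leq\alpha_i-2$ for $i<k$, and $\alpha_{k+1}=1$. This closed form is
due to Verrill~\cite{Verrill} and Zhou~\cite{Zhou2}; Zhou's operator is
$(-1)^nP_L\circ y^{-1}$. By~\cite[Propositions 2.1 and 2.3]{Zhou2}, $P_L$
annihilates $A$, has leading term $\Delta\thy^L$, and satisfies
\begin{equation}\label{eq:adjoint}
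 P_L^*=(-1)^LP_L,
\end{equation}
where the adjoint is taken for the measure $dy/y$. By~\cite[Lemma 4.2]{Zhou1},
$P_L(\Sun L/y)=(-1)^Ln!$.\footnote{This is also the operator $P_L$ of~\cite{MV1}.
Both have order $L$ and annihilate $A$, so they differ by a rational factor,
because~\eqref{eq:P} is irreducible (Proposition~\ref{prop:galois}). The factor
is $1$ because they take the same value on $\Sun L/y$.}

\section{The four- and five-loop identities and the general criterion}
\label{sec:statements}

\begin{convention}[Functions and fields]
Elements of $\C\{Q\}[R]$ are also regarded as functions on a small disc near the
origin of the $y$-plane, not containing $0$. This disc may be replaced by a
subdisc when needed. For $f\in\C\{Q\}[R]$, the primitive $\thQ^{-1}f$ is the one
with zero coefficient of $Q^0R^0$. We write $\C\langle f_1,\ldots,f_m\rangle$ for
the field generated by the $f_i$ and all their $\thQ$-derivatives. If such a field
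contains $y$, it contains $A=y/\thQ y$ and is also stable under $\thy$.
\end{convention}

\begin{definition}[Quadratures]\label{def:quad}
A function is \emph{obtained by quadratures} from a differential field $F_0$ if it
lies in the last field of a tower $F_0\subset\cdots\subset F_m$ of fields of
meromorphic functions, where $F_{i+1}=F_i(t_i)$ and either $t_i$ is algebraic over
$F_i$, or $\thQ t_i\in F_i$, or $\thQ t_i/t_i\in F_i$.
\end{definition}

In particular $R$, $Q$ and all polylogarithms of $Q$ are obtained by quadratures
from $\C$.

\begin{theorem}[The mirror map from the primary potential]\label{thm:mirror}
Let $L\geq3$ and $r_L=4\lfloor L/2\rfloor-1$. Then
\[
 y,\ A\ \in\ \Q\bigl(V,\thQ V,\ldots,\thQ^{r_L}V\bigr).
\]
The field $\C\langle V\rangle$ has transcendence degree $r_L$ over $\C$.
\end{theorem}

\begin{theorem}[Four loops in terms of $\Fcal_{\gamma_4}$]\label{thm:four}
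Let $L=4$. The series $y$, $A$ and
\[
 Y=\frac1{(1+y)(1+9y)(1+25y)A^5V^2}
\]
are rational functions over $\Q$ of $\thQ^2\Fcal,\ldots,\thQ^9\Fcal$, and $\Sun4$
is given by~\eqref{eq:four}. The second series used in~\cite{MV2} is
\begin{equation}\label{eq:D1}
 \Dcal_1=\thQ^{-2}\bigl(60\,V\,\thQ^{-1}(1-Y)-6\,\thQ\Fcal\bigr).
\end{equation}
\end{theorem}

The two-point series $\mathcal T$ of~\cite[Theorem 6.5]{MV2} satisfies
$V\mathcal T=2\thQ^2\Dcal_1+12\thQ\Fcal$. So~\eqref{eq:D1} says that
$\mathcal T=120\,\thQ^{-1}(1-Y)$. Proposition~\ref{prop:system} specifies the
rational functions $y$ and $A$ as the unique solution of four explicit algebraic
equations. We have not expanded them as quotients of polynomials.

\begin{theorem}[Five loops in terms of $\Fcal_{\gamma_5}$]\label{thm:five}
Let $L=5$, and define $Y=1+O(Q)$ by $Y^{-2}=(1+4y)(1+16y)(1+36y)A^6V^2$. Then $y$,
$A$ and $Y^2$ are rational functions over $\Q$ of
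$\thQ^2\Fcal,\ldots,\thQ^9\Fcal$, and
\begin{multline*}
 \Sun5(s)=-yA\Bigl[720\,\thQ^{-1}V\thQ^{-1}Y\thQ^{-1}Y\thQ^{-1}(VR)\\
 -480\zeta(3)\,\thQ^{-1}V\thQ^{-1}Y-288\zeta(5)\Bigr].
\end{multline*}
\end{theorem}

\begin{theorem}[All loop orders]\label{thm:all}
Let $L\geq3$, and let $J\subset\{0,\ldots,L-1\}$ be nonempty, with largest element
$a$. Then $\Sun L$ is obtained by quadratures from
$\C\langle\Dcal_j:j\in J\rangle$ if and only if $L\leq2a+5$.

In particular $\Fcal_{\gamma_L}$ suffices if and only if $L\leq5$, and the single
series $\Dcal_{\lfloor L/2\rfloor-2}$ suffices for every $L\geq4$.
\end{theorem}

\begin{proposition}[No polynomial formula]\label{prop:nopoly}
For $L\geq4$, the quotient $\Sun L/\Pi_L$ does not belong to the smallest
$\C$-subalgebra of $\C\{Q\}[R]$ that contains $\Fcal$ and is stable under $\thQ$
and $\thQ^{-1}$.
\end{proposition}

The first loop orders compare as follows.

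\begin{center}
\begin{tabular}{lcccccc}
\toprule
$L$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\\midrule
Galois group of $P_L$ & $\Or_3$ & $\Sp_4$ & $\Or_5$ & $\Sp_6$ & $\Or_7$ & $\Sp_8$\\
Transcendence degree $r_L$ & $3$ & $7$ & $7$ & $11$ & $11$ & $15$\\
Number of series used in~\cite{MV1,MV2} & $1$ & $2$ & $5$ & $6$ & $7$ & $8$\\
First series that suffices alone & $\Fcal$ & $\Fcal$ & $\Fcal$ & $\Dcal_1$ & $\Dcal_1$ & $\Dcal_2$\\
Polynomial formula in $\Fcal$ & yes & no & no & no & no & no\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Exact radius]\label{thm:radius}
Let $L\geq3$ and
\[
 \rho_L=\exp\Bigl(-\int_{[0,1]^n}
 \log\bigl(n^2-|e^{2\pi it_1}+\cdots+e^{2\pi it_n}|^2\bigr)\,dt_1\cdots dt_n\Bigr).
\]
The series $y(Q)$ and all $\Dcal_a(Q)$ converge for $|Q|<\rho_L$. The radius of
convergence of $y(Q)$ and of $\Fcal_{\gamma_L}$ is exactly $\rho_L$. For even $L$
the same is true of every $\Dcal_a$.
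\end{theorem}

Thus $|Q|<\rho_L$ is the largest disc on which all series in the formula
of~\cite{MV1} converge. For odd $L$ and $a\geq1$ we prove only the lower bound for
the individual series $\Dcal_a$.

\section{Periods and the differential Galois group}\label{sec:galois}

\subsection{Imported formulas and local exponents}

For $0\leq j\leq L$ let $W_j$ be the Frobenius solution
\[
 P_LW_j=\delta_{jL},\qquad W_j=\frac{(\log y)^j}{j!}+O(y\log^jy).
\]
Then $W_0=A$. The derivation $\mathsf N$ of $\C\{Q\}[R]$ with $\mathsf NR=1$ that
kills $\C\{Q\}$ commutes with $\thQ$ and sends $W_j$ to $W_{j-1}$. Put $C_0=1$,
$C_{j+1}=\thQ^{-1}(W_j/A)$, so that $C_1=R$ and $\thy C_{j+1}=W_j$. Put also
\begin{equation}\label{eq:K}
 K_k=\sum_{j=0}^k\frac{(-R)^{k-j}}{(k-j)!}\,C_j .
\end{equation}
The geometry enters only through the following result.

\begin{theorem}[{\cite[Theorems 6.9, 8.2 and 10.1]{MV1}}; quoted]\label{thm:quoted}
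Define $g_k$ by
$\sum_kg_kt^k=\exp\bigl(\sum_{r\geq1}\frac{2\zeta(2r+1)}{2r+1}t^{2r+1}\bigr)$. Then
\begin{align}
 \Dcal_a&=-\frac{n!}{(L-1-a)!}\,K_{a+2}\qquad(0\leq a\leq L-1),\label{eq:extraction}\\
 \Sun L&=(-1)^Ln!\,y\sum_{k=0}^L(-1)^kg_kW_{L-k}.\label{eq:assembly}
\end{align}
\end{theorem}

The polynomials $\mathcal T_j$ in the statement of~\cite{MV1} are
$n!\,\thQ C_{j+1}=n!\,W_j/A$. Since $C_2=R^2/2+K_2$, the period ratio
$\tau=W_1/A$ satisfies
\[
 \tau=\thQ C_2=R-\frac{\thQ\Fcal}{L(L+1)},\qquad \thQ\tau=V .
\]
From~\eqref{eq:P} we have
$q_1(\varepsilon)/(1+\varepsilon)^L=n+2L\varepsilon+O(\varepsilon^2)$. Hence
$A=1-ny+O(y^2)$ and $W_1=A\log y-2Ly+O(y^2)$, and therefore
\begin{equation}\label{eq:h}
 \tau-R=h(y),\qquad h(y)=-(L-1)y+O(y^2).
\end{equation}

\begin{lemma}[Local exponents]\label{lem:exponents}
At every point of $\C^*$ the operator $P_L$ is regular or regular singular, with
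nonnegative exponents. Moreover $q_\kappa(0)>0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:adjoint},
$P_L=\Delta\thy^L+\frac L2(\thy\Delta)\thy^{L-1}+\cdots$, with polynomial
coefficients. The zeros of $\Delta$ are simple, so they are regular singular
points with exponents $0,1,\ldots,L-2$ and $L/2-1$. The other points of $\C^*$ are
ordinary. Every term of $q_\kappa(0)$ in~\eqref{eq:P} is nonnegative, and the term
$\alpha=(2\kappa-1,\ldots,3,1)$ is positive.
\end{proof}

\subsection{The pairing and the structure series}

Let $\Scal$ be the solution space of $P_L$, with basis $W_0,\ldots,W_{L-1}$.
By~\eqref{eq:adjoint}, integration by parts gives a bilinear expression $[f,g]$ in
the $\thy$-derivatives of $f$ and $g$ of order less than $L$, with coefficients in
$\Q[y]$, such that
\[
 \thy[f,g]=f\,P_Lg-(-1)^Lg\,P_Lf .
\]
At $y=0$ its coefficients are those of $\sum_i(-1)^i(\thy^if)(\thy^{L-1-i}g)$.
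The constants of integration can be read from the coefficient of
$y^0(\log y)^0$. For $0\leq i,j\leq L-1$ this gives
\begin{equation}\label{eq:pairing}
 [W_i,W_j]=(-1)^i\delta_{i+j,L-1},\qquad [W_i,W_L]=C_{i+1}.
\end{equation}
Write the vector $(\thy^mW_L)_{m<L}$ as a combination, with function coefficients,
of the vectors $(\thy^mW_j)_{m<L}$ with $j<L$. The relations~\eqref{eq:pairing}
identify the coefficients, and we obtain
\begin{equation}\label{eq:WL}
 W_L=\sum_{j=1}^L(-1)^{j-1}C_jW_{L-j}.
\end{equation}

The next lemma is the normal form of~\cite{Bogner,PWW}, written in the coordinate
$R$. We include the proof to fix the normalization.

\begin{lemma}[Structure series]\label{lem:structure}
There are series $Y_1=V,Y_2,\ldots,Y_{L-1},Y_L=1$ in $1+Q\,\Q\{Q\}$ with
\begin{equation}\label{eq:iterated}
 W_j/A=\thQ^{-1}Y_1\thQ^{-1}Y_2\cdots\thQ^{-1}Y_j\qquad(1\leq j\leq L).
\end{equation}
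They satisfy
\begin{equation}\label{eq:Yrelations}
 Y_j=Y_{L-j}\quad(1\leq j\leq L-1),\qquad \Delta A^{n}\,Y_1\cdots Y_{L-1}=1 .
\end{equation}
\end{lemma}
\begin{proof}
The functions $f_j=W_j/A$ satisfy $f_0=1$, $\mathsf Nf_j=f_{j-1}$ and
$f_j\equiv R^j/j!\bmod Q$. Hence $Y_1=\thQ f_1$ lies in $1+Q\,\Q\{Q\}$, and the
functions $Y_1^{-1}\thQ f_{j+1}$ have the same three properties. Iteration defines
$Y_1,\ldots,Y_L$ and proves~\eqref{eq:iterated}.

Put $M=P_L\circ A$ and $Z=\Delta A^nY_1\cdots Y_{L-1}$. Then
\[
 M=Z\,\thQ Y_{L-1}^{-1}\thQ\cdots Y_1^{-1}\thQ
  =\thQ Y_1^{-1}\cdots\thQ Y_{L-1}^{-1}\thQ\,Z .
\]
The first equality holds because the two operators have the same leading term and
the same kernel. The second holds because, by~\eqref{eq:adjoint},
$M^*=(-1)^LM$ for the measure $dR=A\,dy/y$.

An operator $u_m\thQ\cdots u_1\thQ u_0$ with all $u_i\in1+Q\,\C[[Q]]$ determines its
factors. Indeed its indicial polynomial is $x^m$, so $1/u_0$ is its only solution
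in $1+Q\,\C[[Q]]$; now cancel $\thQ u_0$ and repeat. Thus $Z=1$ and
$Y_j=Y_{L-j}$. Finally $Y_L=M(W_L/A)=1$.
\end{proof}

\subsection{The Galois group}

Let $\Ecal=\C\langle y,W_0,\ldots,W_{L-1}\rangle$ be the Picard--Vessiot field of
$P_L$ over $(\C(y),\thy)$, and let $G\subset\mathrm{GL}(\Scal)$ be its Galois
group. We use the Galois correspondence as in~\cite[Chapter 1]{vdPS}. We also use
the following theorem of Beukers and Heckman~\cite[Proposition 6.4]{BH}. If a
connected algebraic subgroup of $\SL_L$ acts irreducibly, and is normalized by a
matrix $T$ with $\operatorname{rank}(T-1)=1$, then it is $\SL_L$, $\Sp_L$ or
$\SO_L$.

Irreducibility of $P_L$ was proved by another method
in~\cite[Proposition 15.2]{MV1}. The groups that can occur for a general
Calabi--Yau operator are discussed in~\cite{Bogner}.

\begin{proposition}[Galois group]\label{prop:galois}
The group $G$ is the full isometry group of the pairing~\eqref{eq:pairing} on
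$\Scal$, namely $\Sp_L$ for even $L$ and $\Or_L$ for odd $L$. The local monodromy
$T$ at $y=-1/n^2$ satisfies $\operatorname{rank}(T-1)=1$ and $TA\neq A$.
\end{proposition}
\begin{proof}
The pairing is defined over $\C(y)$, so $G$ preserves it. The group $G$ contains
$T$, and also the monodromy $T_0=e^{2\pi i\mathsf N}$ at $y=0$, which is a single
unipotent Jordan block.

\emph{The threshold monodromy.} The number $c_D$ is the $D$th moment of
$|z_1+\cdots+z_n|^2$ on the unit torus, so $c_D^{1/D}\to n^2$. The only singular
point of $P_L$ on the circle $|y|=1/n^2$ is $-1/n^2$. Hence $A$ is not holomorphic
there. A single-valued solution would be holomorphic by
Lemma~\ref{lem:exponents}, so $TA\neq A$. An operator of order $L$ with
holomorphic coefficients, whose leading coefficient has a simple zero, has index
$L-1$ on holomorphic germs~\cite{Malgrange}. It thus has at least $L-1$
independent holomorphic solutions, and $\operatorname{rank}(T-1)=1$.

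\emph{Irreducibility.} Let $w=TA-A$. As $T$ is an isometry, its fixed space is
$w^\perp$. So $[A,w]\neq0$, and $w$ has a nonzero coefficient of $W_{L-1}$. A
nonzero $G$-stable subspace contains $A$, because it is stable under $T_0$. It
then contains $w$, and the $T_0$-orbit of $w$ spans $\Scal$.

\emph{Conclusion.} The identity component $G^0$ is normal in $G$, so it acts
semisimply. It contains the unipotent element $T_0$, so it acts indecomposably.
Hence it is irreducible, and the theorem of Beukers and Heckman applies. An
irreducible group preserves at most one bilinear form up to a scalar. Therefore
$G^0=\Sp_L$ for even $L$ and $G^0=\SO_L$ for odd $L$. In the odd case $T$ is an
orthogonal reflection, of determinant $-1$, and $G=\Or_L$.
\end{proof}

\begin{lemma}[Independence of the primitives]\label{lem:independence}
The functions $C_1,\ldots,C_L$ are algebraically independent over $\Ecal$.
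\end{lemma}
\begin{proof}
They are primitives of elements of $\Ecal$. If they were dependent, Ostrowski's
theorem~\cite{Ostrowski} would give a nontrivial $\C$-linear combination of them
in $\Ecal$. The $G$-module $\Scal'=\{C\in\Ecal:\thy C\in\Scal\}$ would then have
nonzero image in $\Scal$, hence map onto $\Scal$. So it would have basis
$C_0,\ldots,C_L$. Since $G$ is reductive, the constants would have a $G$-stable
complement in $\Scal'$. This is impossible, because $\mathsf NC_j=C_{j-1}$ shows
that $T_0$ acts on $\Scal'$ by a single Jordan block.
\end{proof}

\section{Reconstruction of the mirror map}\label{sec:reconstruction}

\subsection{Algebraicity over any one series}

We first show that an infinitesimal deformation fixing one series $\Dcal_a$ cannot
move $y$. Testing algebraic dependence with derivations in this way is a classical
device, used for instance by Ax~\cite{Ax}.

\begin{proposition}[Algebraicity]\label{prop:algebraic}
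For $0\leq a\leq L-1$, the series $y$ and $Y_1,\ldots,Y_{a+1}$ are algebraic over
$\C\langle R,\Dcal_a\rangle$.
\end{proposition}
\begin{proof}
Put $k=a+2$, $F=\C\langle R,K_k\rangle=\C\langle R,\Dcal_a\rangle$ and
$N=\C\langle y,C_1,\ldots,C_k\rangle$. The field $N$ contains $F$. It is finitely
generated, since the $C_j$ satisfy linear differential equations over $\C(y)$.

\emph{Step 1: horizontal derivations.} Let $x_1,\ldots,x_m$ be a transcendence
basis of $N/F$. An $F$-linear derivation $\delta$ from $N$ to the meromorphic
functions is determined by the values $\delta x_i$, which are arbitrary. The
commutator of $\delta$ with $\thQ$ is again such a derivation. It vanishes if and
only if
\[
 \thQ(\delta x_i)=\sum_l\frac{\partial(\thQ x_i)}{\partial x_l}\,\delta x_l
 \qquad(1\leq i\leq m),
\]
and we then call $\delta$ horizontal. This linear system has a fundamental matrix
on a subdisc, so the horizontal derivations span all derivations. An element of
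$N$ killed by every horizontal $\delta$ is therefore algebraic over $F$.

\emph{Step 2: change of independent variable.} Fix a horizontal $\delta$, and put
\[
 e=-\frac{\delta y}{\thQ y},\qquad \xi=\delta+e\,\thQ .
\]
Then $\xi y=0$ and $\xi R=e$. Since $\thy=A\thQ$, we have
$\xi\thy-\thy\xi=(\xi A-\thy e)\thQ$. The left side kills $y$, so both sides
vanish. Thus $\xi$ is $\C(y)$-linear and commutes with $\thy$.

Each $P_L\thy C_j$ is constant, so $P_L\thy$ annihilates $e_j=\xi C_j$. Hence
\begin{equation}\label{eq:ej}
 e_j\in\C+\C C_1+\cdots+\C C_L\quad(1\leq j\leq k),\qquad e_1=e .
\end{equation}
We also have $\delta C_j=e_j-e\,W_{j-1}/A$. Apply $\delta$ to~\eqref{eq:K}, using
$\delta R=\delta K_k=0$. This gives
\begin{equation}\label{eq:key}
 W_0\sum_{j=2}^k\frac{(-R)^{k-j}}{(k-j)!}\,e_j
 =e\sum_{j=2}^k\frac{(-R)^{k-j}}{(k-j)!}\,W_{j-1}.
\end{equation}

\emph{Step 3: comparison of coefficients.} By Lemma~\ref{lem:independence},
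$W_0,\ldots,W_{L-1}$ are linearly independent over the polynomial ring
$\C[C_1,\ldots,C_L]$, which contains $R$ and all $e_j$. If $k\leq L$, the
coefficient of $W_{k-1}$ in~\eqref{eq:key} gives $e=0$. If $k=L+1$, first
eliminate $W_L$ by~\eqref{eq:WL}. Since $L-2\geq1$, the coefficient of $W_{L-2}$
then gives $e\,(C_1^2/2-C_2)=0$, and again $e=0$. Therefore $\delta y=0$ and
$\delta C_j=e_j$.

The sum on the left of~\eqref{eq:key} now vanishes. For $i\geq2$, the coefficient
of $C_iR^{k-j}$ in this sum shows that $e_j$ does not involve $C_i$. So
$e_j\in\C+\C R$, and $\delta(\thQ^2C_j)=\thQ^2e_j=0$.

By Step 1, $y$ and $\thQ^2C_2,\ldots,\thQ^2C_k$ are algebraic over $F$. The
elements algebraic over $F$ form a differential field, and~\eqref{eq:iterated}
gives $Y_j=\thQ Y_{j-1}^{-1}\cdots\thQ Y_1^{-1}\thQ^2C_{j+1}$. This proves the
claim for $Y_1,\ldots,Y_{k-1}$.
\end{proof}

\subsection{Rigidity at \texorpdfstring{$Q=0$}{Q=0}}

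To pass from algebraic to rational dependence we must exclude other conjugates of
$y$. Let $\mathfrak P=\bigcup_m\C((Q^{1/m}))$ be the algebraically closed field of
Puiseux series. We write $o(1)$ for a series of positive order.

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $\tilde y\in\mathfrak P$ be nonconstant and put
$\tilde A=\tilde y/\thQ\tilde y$. Let $\tilde P$ be the operator~\eqref{eq:P} with
$y$ replaced by $\tilde y$ and $\thy$ by $\tilde A\thQ$. If
\begin{equation}\label{eq:two}
 \tilde P\tilde A=0,\qquad \tilde P(\tilde A\tau)=0
\end{equation}
in $\mathfrak P[R]$, then $\tilde y=y(Q)$.
\end{lemma}
\begin{proof}
Write $\tilde y=bQ^\nu(1+o(1))$ with $b\in\C^*$ and $\nu\in\Q$.

Suppose $\nu=0$. Then $z=\tilde y-b$ has some order $\mu>0$, and
$\tilde A=b(\mu z)^{-1}(1+o(1))$. Re-expanded in $z$, the series $\tilde A$ is a
formal solution of $P_L$ at the point $b$, with leading exponent $-1$. This
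contradicts Lemma~\ref{lem:exponents}.

So $\nu\neq0$ and $\tilde A=\nu^{-1}+o(1)$. If $\nu<0$, then
$\tilde P\tilde A=\tilde y^{\,\kappa}(q_\kappa(0)/\nu+o(1))$, which is nonzero by
the same lemma. Hence $\nu>0$.

The substitution $y\mapsto\tilde y$,
$\log y\mapsto\nu R+\log(\tilde y/bQ^\nu)$ now defines a homomorphism
$\iota:\C[[y]][\log y]\to\mathfrak P[R]$. It carries $\thy$ to $\tilde A\thQ$. The
elements $\iota(W_j)$, $j<L$, have degree $j$ in $R$ and form a basis of solutions
of $\tilde P$. Comparing degrees in~\eqref{eq:two}, we find that $\tilde A$ is a
multiple of $\iota(A)$ and that $\tau$ is a linear combination of $\iota(\tau)$ and
$1$. The terms of order zero in $Q$ fix the constants:
\[
 \iota(A)=\nu\tilde A,\qquad \iota(\tau)=\nu\tau .
\]
Also $\thQ\,\iota(R)=\iota(A)/\tilde A=\nu$, and the terms of order zero give
$\iota(R)=\nu R$. Subtracting, we obtain
\[
 h(\tilde y)=\nu\,h(y(Q)).
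\]
By~\eqref{eq:h} the two sides have orders $\nu$ and $1$, so $\nu=1$. The series $h$
is invertible under composition, and therefore $\tilde y=y(Q)$.
\end{proof}

\subsection{Proofs of the identities}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Put $\Kcal=\C\langle V\rangle$.

\emph{Algebraicity.} By Proposition~\ref{prop:algebraic}, $y$ is algebraic over
$\C\langle R,\Fcal\rangle=\Kcal(\tau,C_1,C_2)$. The field $\Kcal(y)$ lies in both
$\Ecal$ and $\C((Q))$. The element $\tau\in\Ecal$ has degree one in $R$, so it is
transcendental over $\Kcal(y)$. By Lemma~\ref{lem:independence}, $\tau,C_1,C_2$ are
then algebraically independent over $\Kcal(y)$. Hence $y$ is algebraic over
$\Kcal$.

\emph{Rationality.} Let $\tilde y\in\mathfrak P$ be a root of the minimal
polynomial of $y$ over $\Kcal$. A derivation extends uniquely to an algebraic
extension, so the $\Kcal$-isomorphism $\Kcal(y)\to\Kcal(\tilde y)$ commutes with
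$\thQ$. Since $\tau$ is transcendental over $\mathfrak P$ and $\thQ\tau\in\Kcal$,
it extends to a differential isomorphism fixing $\tau$. This isomorphism carries
$P_LA=P_L(A\tau)=0$ to~\eqref{eq:two}. Lemma~\ref{lem:rigidity} gives
$\tilde y=y$. Thus $y\in\Kcal$, and $A=y/\thQ y\in\Kcal$.

\emph{Transcendence degree.} Now $\Kcal$ is a differential field between $\C(y)$
and $\Ecal$. It is the fixed field of the subgroup that fixes $A$ and $V$, namely
\[
 G_1=\{g\in G:\ gW_0=W_0,\ gW_1\in W_1+\C W_0\}.
\]
Its transcendence degree is $1+\dim G/G_1$. By Proposition~\ref{prop:galois} and
Witt's theorem, the $G$-orbit of $(W_0,W_1)$ consists of all linearly independent
pairs with the same Gram matrix. It has dimension $2L-1$ for even $L$ and $2L-3$
for odd $L$. It contains every pair $(W_0,W_1+tW_0)$, because
$[W_0,W_0]=[W_0,W_1]=0$. So $\dim G/G_1$ is one less than the dimension of the
orbit, and $\Kcal$ has transcendence degree $r_L$.

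\emph{Generators.} Let $r$ be least such that $\thQ^rV$ is algebraic over the
field generated by the lower derivatives. Differentiating its minimal equation
shows that $\Kcal=\C(V,\ldots,\thQ^rV)$, so $r=r_L$. Write $qy=p$, where $p$ and
$q\neq0$ are complex polynomial expressions in these generators. Expand the
coefficients of the polynomials in a basis of their $\Q$-span. As $y$ and $V$ lie
in $\Q[[Q]]$, the relation holds for each component, and some component of $q$ is
nonzero. This gives a formula over $\Q$. The same argument applies to $A$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:five}]
The rationality statements follow from Theorem~\ref{thm:mirror}, since
$r_4=r_5=7$. By~\eqref{eq:Yrelations}, the sequence $(Y_1,\ldots,Y_L)$ is
$(V,Y,V,1)$ at four loops and $(V,Y,Y,V,1)$ at five loops.
Insert~\eqref{eq:iterated} into~\eqref{eq:assembly}, with $\thQ^{-1}1=R$,
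$g_1=g_2=g_4=0$, $g_3=\frac23\zeta(3)$ and $g_5=\frac25\zeta(5)$. This gives both
formulas.

For $L=4$, equations~\eqref{eq:K} and~\eqref{eq:extraction} give
$C_3=R^3/6-R\Fcal/20-\Dcal_1/60$. Hence
\[
 \thQ^2C_3=RV-\tfrac1{10}\thQ\Fcal-\tfrac1{60}\thQ^2\Dcal_1 .
\]
By~\eqref{eq:iterated} the left side is $V\thQ^{-1}Y=RV-V\thQ^{-1}(1-Y)$. This
proves~\eqref{eq:D1}.
\end{proof}

\begin{remark}[Lowest orders]
At four loops $\Fcal=60Q-225Q^2+\cdots$, so $V=1-3Q+45Q^2+\cdots$. With
$y=Q+5Q^2+\cdots$ and $A=1-5Q+20Q^2+\cdots$ one finds $Y=1-4Q+68Q^2+\cdots$.
Formula~\eqref{eq:D1} then gives $\Dcal_1=-120Q-15Q^2+\cdots$. The first
coefficient is the degree-one descendant tabulated in~\cite[Section 2]{MV2}.
\end{remark}

\subsection{The algebraic equations at four loops}

Let $L=4$ and $V_j=\thQ^jV$. The operator has the form
\begin{gather*}
 P_4=\thy^2\Delta\thy^2+\thy b_1\thy+b_0,\\
 b_1=28y+544y^2+900y^3,\qquad b_0=5y+285y^2+900y^3 .
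\end{gather*}
With $\Omega=f\thy g-g\thy f$, its pairing is
\[
 [f,g]=\thy(\Delta\thy\Omega)
 -\frac{2\Delta}{f}\bigl((\thy f)(\thy\Omega)-\Omega\,\thy^2f\bigr)+b_1\Omega .
\]
For $(f,g)=(W_0,W_1)$ we have $\Omega=A^3V$ and $[f,g]=0$. Put $p=\thy A$ and use
$\thy V_j=AV_{j+1}$. The relation becomes $\thy p=\Psi$, where
\[
 \Psi=-Ap\,\frac{V_1}{V_0}-\frac15\left[A^3\frac{V_2}{V_0}
 +\frac{y\Delta'(y)}{\Delta}\Bigl(3p+A^2\frac{V_1}{V_0}\Bigr)
 +\frac{b_1A}{\Delta}\right].
\]
Now treat $y,A,p,V_0,V_1,\ldots$ as indeterminates, with $AV_0\Delta$ inverted.
Define
\[
 \vartheta=y\frac{\partial}{\partial y}+p\frac{\partial}{\partial A}
 +\Psi\frac{\partial}{\partial p}+A\sum_{j\geq0}V_{j+1}\frac{\partial}{\partial V_j},
 \qquad
 \Phi=\vartheta^2(\Delta\Psi)+\vartheta(b_1p)+b_0A .
\]

\begin{proposition}[Four equations in three unknowns]\label{prop:system}
Substitute $V_j=\thQ^j(1-\thQ^2\Fcal_{\gamma_4}/20)$, $0\leq j\leq7$, in
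\[
 \Phi=\vartheta\Phi=\vartheta^2\Phi=\vartheta^3\Phi=0 .
\]
In any field containing $\Kcal$, these equations have exactly one solution
$(y,A,p)$ with $A\Delta(y)\neq0$. It consists of the inverse mirror map, the
holomorphic period and its $\thy$-derivative.
\end{proposition}
\begin{proof}
Evaluation at the actual series carries $\vartheta$ to $\thy$ and $\Phi$ to
$P_4A=0$. So they form a solution. For uniqueness, observe that
\[
 \vartheta^j\Phi=-\frac{\Delta A^{5+j}}{5V_0}\,V_{4+j}
 +\text{an expression in }y,A,p,V_0,\ldots,V_{3+j}.
\]
The four equations thus eliminate $V_4,\ldots,V_7$, and the quotient ring they
define is
\[
 \mathcal O=\C[y,A,p,V_0,\ldots,V_3][(AV_0\Delta)^{-1}].
\]
This is a domain of dimension seven. The image of the evaluation map
$\mathcal O\to\Kcal$ generates $\Kcal$, which has transcendence degree seven. Hence
the map is injective.

By Theorem~\ref{thm:mirror}, $\mathcal O$ therefore contains a relation
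$u_1y=u_2$, where $u_1,u_2$ are polynomials in $V_0,\ldots,V_7$ and $u_1$ has
nonzero image in $\Kcal$. There are similar relations for $A$ and $p$. Any solution
defines a homomorphism from $\mathcal O$ that agrees with evaluation on the $V_j$.
These relations force it to agree with evaluation on $y$, $A$ and $p$.
\end{proof}

\section{Higher loop orders and polynomial formulas}\label{sec:obstructions}

\subsection{The criterion \texorpdfstring{$L\leq2a+5$}{L<=2a+5}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Sufficiency.} Let $L\leq2a+5$, so that $a+1\geq\lfloor L/2\rfloor-1$. By
Proposition~\ref{prop:algebraic}, $y$, $A$ and the $Y_j$ with
$j<\lfloor L/2\rfloor$ are algebraic over $\C\langle R,\Dcal_a\rangle$. The
relations~\eqref{eq:Yrelations} express $Y_{\lfloor L/2\rfloor}$, or its square if
$L$ is odd, rationally in these. By symmetry all $Y_j$ are algebraic over the same
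field. Equations~\eqref{eq:iterated} and~\eqref{eq:assembly} then give $\Sun L$ by
quadratures.

\emph{A perfect subgroup.} Let $L\geq2a+6$. By~\eqref{eq:pairing}
and~\eqref{eq:WL}, $\widehat\Ecal=\Ecal(C_1,\ldots,C_L)$ is the Picard--Vessiot
field of $\thy P_L$ over $\C(y)$. Its Galois group $\widehat G$ acts faithfully on
the affine space $W_L+\Scal$, and maps onto $G$. By
Lemma~\ref{lem:independence} it contains all substitutions $C_j\mapsto C_j+t_j$
with $t_j\in\C$. By~\eqref{eq:WL} these give all translations of $W_L+\Scal$. Thus
$\widehat G=\Scal\rtimes G$.

Let $\Scal_a$ be the span of $W_{a+2},\ldots,W_{L-a-3}$. It is nondegenerate and
orthogonal to $W_0,\ldots,W_{a+1}$. Its dimension $L-2a-4$ is at least $2$ for even
$L$ and at least $3$ for odd $L$. Put
\[
 \Gamma=\Scal_a\rtimes\Sp(\Scal_a)\quad(L\text{ even}),\qquad
 \Gamma=\Scal_a\rtimes\SO(\Scal_a)\quad(L\text{ odd}),
\]
with linear parts acting trivially on $\Scal_a^\perp$. This subgroup of
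$\widehat G$ is connected and equal to its commutator subgroup. It fixes the field
$\Ecal_a=\C\langle y,W_0,\ldots,W_{a+1}\rangle$. It fixes no point of
$W_L+\Scal$, so by~\eqref{eq:assembly} it does not fix $\Sun L$.

\emph{Necessity.} The series $\Dcal_j$ with $j\leq a$ lie in
$\Ecal_a(C_1,\ldots,C_{a+2})$, so they are obtained by quadratures from
$\Ecal_a$. Suppose that $\Sun L$ is obtained by quadratures from them. Then there
is a tower as in Definition~\ref{def:quad} with $F_0=\Ecal_a$ and
$\Sun L\in F_m$.

We follow the usual argument for Liouvillian
extensions~\cite[Section 1.5]{vdPS}. Put
$\Gamma_i=\Gal(\widehat\Ecal F_i/F_i)\subset\widehat G$. Then $\Gamma_{i+1}$ is the
subgroup of $\Gamma_i$ that fixes $\widehat\Ecal F_i\cap F_{i+1}$. If $t_i$ is
algebraic, $\Gamma_{i+1}$ is closed and of finite index in $\Gamma_i$. Otherwise
$F_{i+1}/F_i$ is a Picard--Vessiot extension with commutative group, so
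$\Gamma_{i+1}$ contains the commutator subgroup of $\Gamma_i$. In both cases
$\Gamma\subset\Gamma_i$ implies $\Gamma\subset\Gamma_{i+1}$. Since
$\Gamma\subset\Gamma_0$, we get $\Gamma\subset\Gamma_m$. Hence $\Gamma$ fixes
$\Sun L$, a contradiction.
\end{proof}

\begin{remark}
For $L\geq6$, Theorem~\ref{thm:mirror} still expresses the coefficients of the
Picard--Fuchs equation, in the coordinate $R$, through $\Fcal$. What fails is the
solution of that equation by quadratures. The obstruction is the group $\Sp_{L-4}$
or $\SO_{L-4}$, which is trivial at four and five loops.
\end{remark}

\subsection{The need for quotients}

\begin{proof}[Proof of Proposition~\ref{prop:nopoly}]
\emph{A scaling symmetry.} Since $L-2\neq1$, there is an isometry $\sigma$ of
$\Scal$ with $\sigma W_1=2W_1$ and $\sigma W_{L-2}=W_{L-2}/2$ that fixes the other
basis vectors. By Proposition~\ref{prop:galois} it is an automorphism of $\Ecal$.
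It fixes $y$ and $A$, so it commutes with $\thQ$, and $\sigma V=2V$. By
Lemma~\ref{lem:independence} we may extend it to $\Ecal(R)$ by $\sigma R=R$.

\emph{Graded algebras.} Consider a differential field $F\supset\Ecal(R)$ of
meromorphic functions, with an extension of $\sigma$ that commutes with $\thQ$. Call
a $\thQ$-stable subalgebra $\Bcal\subset F$ \emph{positive} if
\[
 \Bcal=\bigoplus_{w\geq0}\Bcal_w,\qquad \sigma|_{\Bcal_w}=2^w,\qquad \Bcal_0=\C[R].
\]
The algebra $\C[R,V,\thQ V,\ldots]$ is positive.

Let $\Bcal$ be positive, and let $\thQ g\in\Bcal_w$ with $w\geq1$. If $g\in F$,
then $\sigma g-2^wg$ is constant, and adding a constant to $g$ makes it zero. If
$g\notin F$, then $g$ is transcendental over $F$, and we extend $\sigma$ to $F(g)$
by $\sigma g=2^wg$. In both cases $\Bcal[g]$ is positive. Elements of $\Bcal_0$
already have their primitives in $\Bcal_0$. By induction, every element of the
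algebra in the statement lies in a positive algebra.

\emph{Conclusion.} Suppose that $B=\Sun L/\Pi_L$ lies in a positive algebra, and
let $B_0\in\C[R]$ be its component of weight zero. The operator $M=P_L\circ A$
commutes with $\sigma$, and $MB=n!$. Hence $MB_0=n!$, that is,
$AB_0\in n!\,W_L+\Scal$. Applying $\mathsf N^{L-1}$ and dividing by $A$ gives
$\tau\in\C[R]$. This contradicts~\eqref{eq:h}.
\end{proof}

\section{The exact radius in the Novikov variable}\label{sec:radius}

The nearest conifold point is expected to control the growth of genus-zero
invariants. For local threefolds, and the link with Mahler measures,
see~\cite{KZ,DK}. To prove this here we must show that no other singularity comes
closer in the $Q$-plane. We start from the torus average for the mirror map, which
is also used in~\cite{MV1}.

Let $z_1,\ldots,z_n$ be independent and uniform on the unit circle. Put
\[
 \lambda=|z_1+\cdots+z_n|^2\in[0,n^2],\qquad U(s)=\Ex\log|s-\lambda| .
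\]
Then $\rho_L=e^{-U(n^2)}$. Since $\Ex\lambda^D=c_D$, we have
\begin{equation}\label{eq:torus}
 Q=y\exp\bigl(-\Ex\log(1+y\lambda)\bigr),\qquad |Q|=e^{-U(s)},\qquad
 A=\Ex\frac1{1+y\lambda}.
\end{equation}
These formulas continue $Q$ and $A$ to the simply connected domain
$\mathcal U=\PP^1\setminus[0,n^2]$ of the $s$-sphere.

\begin{lemma}[The maximum on the cut]\label{lem:maximum}
For $n\geq4$ one has $\Ex(1-\lambda/n^2)^{-1}\leq8$, and $U(s)\leq U(n^2)$ for all
$s\in[0,n^2]$.
\end{lemma}
\begin{proof}
\emph{Step 1: a lower bound at threshold.} Put $X_n=\lambda/n^2$. The mean of
$z_1,\ldots,z_n$ is the average of the means of its four-element subsets, and
$w\mapsto(1-|w|^2)^{-1}$ is convex on the unit disc. Hence
$\Ex(1-X_n)^{-1}\leq\Ex(1-X_4)^{-1}$. Moreover
\[
 16(1-X_4)=\sum_{i<j\leq4}|z_i-z_j|^2\geq\sum_{i\leq3}|z_i-z_4|^2 .
\]
Therefore
\[
 \Ex\frac1{1-X_n}\leq\frac8{\pi^3}\int_{[0,\pi]^3}
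 \frac{dt_1\,dt_2\,dt_3}{3-\cos t_1-\cos t_2-\cos t_3}\leq8,
\]
because Watson's integral~\cite{Watson} equals $(0.505\ldots)\pi^3$.

Now use $-\log(1-x)\leq x/\sqrt{1-x}$ on $[0,1)$, the Cauchy--Schwarz inequality,
and $\Ex X_n^2=(2n^2-n)/n^4\leq2/n^2$. They give $-\Ex\log(1-X_n)\leq4/n$. Thus
\begin{equation}\label{eq:lower}
 U(n^2)\geq2\log n-\frac4n\geq2\log(n-2).
\end{equation}

\emph{Step 2: the range $0\leq s\leq(n-2)^2$.} The variable $\lambda$ has mean $n$
and variance $n^2-n$, and $n\leq(n-2)^2$. The convex function
$s\mapsto\Ex|s-\lambda|$ equals $n$ at $s=0$. At $s=(n-2)^2$ it is at most
$(s-n)+\sqrt{n^2-n}\leq s$. So it is at most $(n-2)^2$ on the whole range.
Jensen's inequality and~\eqref{eq:lower} give $U(s)\leq U(n^2)$.

\emph{Step 3: the range $(n-2)^2\leq s\leq n^2$.} Condition on
$r=|z_1+\cdots+z_{n-1}|$, which lies in $(0,n-1]$ almost surely. Then
$\lambda=r^2+1+2r\cos t$ with $t$ uniform. The conditional mean of
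$\log|s-\lambda|$ equals $\log r$ for $(r-1)^2\leq s\leq(r+1)^2$, and it increases
for larger $s$. Since $(r-1)^2\leq(n-2)^2$, it is nondecreasing on the range
considered. Hence so is $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
\emph{Convergence.} Let $\mathcal U_0=\{s\in\mathcal U:U(s)>U(n^2)\}$, with
$U(\infty)=+\infty$. The potential $U$ is upper semicontinuous, so each set
$\{U\geq t\}$ is compact in $\PP^1$. For $t>U(n^2)$ it avoids the cut, by
Lemma~\ref{lem:maximum}. By~\eqref{eq:torus}, the holomorphic map
$Q:\mathcal U_0\to\{|Q|<\rho_L\}$ is therefore proper. Its only zero is a simple
zero at $s=\infty$, so it is biholomorphic. Thus $y(Q)$ is holomorphic for
$|Q|<\rho_L$.

Each $K_k$ is holomorphic at $s=\infty$, and all other singular points of $P_L$ lie
on the cut. So $K_k$ is holomorphic on $\mathcal U$. By~\eqref{eq:extraction}, every
$\Dcal_a$ is holomorphic for $|Q|<\rho_L$.

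\emph{The singularity of $y(Q)$.} As $s$ decreases to $n^2$ along the real axis, it
stays in $\mathcal U_0$, with $Q\to-\rho_L$ and $y\to-1/n^2$. By
Lemma~\ref{lem:maximum}, $A$ has a limit in $[1,8]$. So $\thQ y=y/A$ has a finite
nonzero limit. If $y(Q)$ extended meromorphically to $-\rho_L$, it would be locally
biholomorphic there. Then $R$ and $A$ would be holomorphic at $y=-1/n^2$,
contradicting $TA\neq A$.

\emph{The singularity of $\Fcal$.} If $\Fcal$ were holomorphic at $-\rho_L$, then
$y(Q)$ would be meromorphic there by Theorem~\ref{thm:mirror}. This has just been
excluded.

\emph{The descendants for even $L$.} Suppose that $\Dcal_a$ is holomorphic at
$-\rho_L$. By Proposition~\ref{prop:algebraic}, $y$ is then a convergent Puiseux
series in $Q+\rho_L$. Inverting it shows that $R$ and $A$ are Puiseux series in
$y+1/n^2$. So $A$ has a finite orbit under $T$. For even $L$, however, $T$ is a
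symplectic transvection, and $T^mA=A+m(TA-A)$. Since $TA\neq A$, this orbit is
infinite, a contradiction.
\end{proof}

\end{document}
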